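# The lattice noisy Burgers equation becomes Gaussian before saturation, at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Rodríguez-Fernández and Cuerno indicate that the noisy Burgers field has Gaussian one-point statistics while its integral is still roughening. Existing proofs of such behavior use the Cole-Hopf transformation or a comparison principle, and the lattice equation that was simulated has neither. We prove Gaussian statistics for that equation at every nonzero coupling. On a ring of $L$ sites, the entropy per site relative to the Gaussian measure is at most $CL/t$, for all initial data of bounded energy density. The time scale $L$ is optimal in this class, and lies far below the Kardar-Parisi-Zhang saturation time $L^{3/2}$. For flat data and arbitrarily large $L$, including the infinite lattice, the local statistics approach those of independent Gaussians in time-averaged total variation. The main tool is an approximate maximum principle whose error is controlled by the entropy production.

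---

The noisy Burgers equation,

$$\partial_tu=\nu\,\partial_x^2u+\lambda\,u\,\partial_xu+\partial_x\xi, \tag{1}$$

with $\xi$ a space-time white noise of strength $2D$, governs the slope of a Kardar-Parisi-Zhang (KPZ) interface [1]. Its stationary state is Gaussian, but this does not determine the transient. According to KPZ scaling, a flat interface of size $L$ saturates only after a time of order $L^{3/2}$, and until then its height has Tracy-Widom fluctuations. Rodríguez-Fernández and Cuerno [2] reported that the slope, in contrast, is already Gaussian during this growth regime. Their evidence consists of simulations and a one-loop renormalization group calculation.

In the continuum, local convergence to the stationary state has been proved for the KPZ equation [3], the KPZ fixed point [4], and smoothly forced Burgers flow [5]. Gu and Quastel [6] derived an integration by parts formula which explains the Gaussian law. These works rely on the polymer representation or on the preservation of order between solutions.

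The continuum field is a distribution, however, and has no one-point law. The histograms of Ref. [2] belong to the Sasamoto-Spohn discretization [7] (see also Ref. [8]). After rescaling time and amplitude, it reads

$$\mathrm dh_j=\Big[\tfrac12(u_{j+1}-u_j)+g\,w_j\Big]\mathrm dt+\mathrm dB_j,\qquad u_j=h_j-h_{j-1},\qquad w_j=\frac{u_j^2+u_ju_{j+1}+u_{j+1}^2}{3}. \tag{2}$$

Here $j\in\mathbb Z/L\mathbb Z$ with $L\ge4$, the $B_j$ are independent standard Brownian motions, and $g=\lambda\sqrt D/(4\nu^{3/2})$ at unit lattice spacing. The slopes have the invariant measure $\mu_L$, the standard Gaussian on the hyperplane $\sum_ju_j=0$.

Equation (2) has no known linearization. It does not preserve order either: the derivative of the drift of $h_j$ with respect to $h_{j+1}$ is $\frac12+\frac g3(u_j+2u_{j+1})$, which changes sign for every $g\ne0$. The available results concern the stationary process [7], or the weak coupling limit in which Eq. (1) is recovered [9,10]. Among general methods that do not need order preservation, Yau's relative entropy method [11] requires a small initial entropy per site, and Fritz's compensated compactness [12] requires a diverging viscosity. To our knowledge, relaxation from flat data at fixed coupling was guaranteed only after the diffusive time $L^2$, that is, after saturation.

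In this Letter we prove that Gaussian statistics set in before saturation, with no smallness condition on $g$. Let $H(t)$ be the relative entropy of the law of $u(t)$ with respect to $\mu_L$, divided by $L$. For $k\le L$, let $\delta_k(t)$ be the total variation distance between the law of $(u_1(t),\dots,u_k(t))$ and that of $k$ independent standard Gaussians. Thus $\delta_1$ measures the non-Gaussianity of the histogram of $u$ studied in Ref. [2].

**Theorem 1.** *Let $g\neq0$, and let the initial condition be deterministic with $\sum_ju_j(0)^2\le e_0L$. There is $C=C(g,e_0)$ such that, for all $L$ and all $t\ge2$,*

$$H(t)\le C\,\frac Lt. \tag{3}$$

*For flat data, $h(0)=0$, and every $k$,*

$$\delta_k(t)^2\le C\,k\Big(\frac Lt+\frac1L\Big). \tag{4}$$

At $t=L^z$ with $1<z<3/2$, the one-point law is therefore Gaussian up to an error $O(L^{-(z-1)/2})$. Blocks of $o(L^{z-1})$ sites are jointly Gaussian as well. The nonlinearity is responsible for Eq. (3). For $g=0$ there are data of bounded energy density whose entropy per site stays of order one up to times of order $L^2$. For $g\ne0$ the same data need a time of order $L$, so this scale cannot be improved.

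Our second result places no restriction on the ratio $t/L$. It concerns the time average

$$\Delta_k(T)=\frac1T\int_0^T\delta_k(t)\,\mathrm dt .$$

**Theorem 2.** *Let $g\ne0$ and $h(0)=0$. There is $C=C(g)$ such that, for every $L$ and every $\varepsilon\in(0,1)$, all but at most $C\varepsilon^{-12}$ of the times $T=2,4,8,\dots$ satisfy*

$$\Delta_k(T)\le\sqrt k\,\big(\varepsilon+CL^{-1/2}\big)\qquad\text{for all }k. \tag{5}$$

*Consequently, $\Delta_k(T)\to0$ as $T\to\infty$ for every $k$, in every subsequential limit $L\to\infty$.*

The infinite lattice never saturates. There, Theorem 2 says that the field converges locally to independent standard Gaussians, in total variation, along a set of times of density one.

Both theorems come from two opposing bounds on the growth velocity of the interface. Take $g>0$. Let $I$ be the Fisher information per site, which satisfies $\mathrm dH/\mathrm dt\le-I/2$. Let $gV$ be the excess of the mean velocity over its stationary value. The first bound says that residual entropy makes the interface grow too fast:

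$$2H\le V+2b^2I+C/b\qquad\text{for all }b\ge1. \tag{6}$$

The second says that the top of the interface can grow too fast only by producing entropy. For small $a>0$, the soft maximum $\Phi=a^{-1}\log\sum_je^{ah_j}$ obeys

$$\frac{\mathrm d}{\mathrm dt}\,\mathbb E\Phi\le\frac{2g}3+C\Big(a^2+\frac{LI}{a^2}\Big), \tag{7}$$

where $2g/3$ is the stationary velocity of the infinite lattice. The mean height cannot overtake the maximum, and the total entropy production is finite. Hence $H$ must decay.

Equation (7) replaces the missing comparison principle, and is the main new ingredient. The idea that a persistent peak has an entropy cost goes back to the large deviation theory of Jensen and Varadhan [13]. Controlling local statistics by the Fisher information is the method of Guo, Papanicolaou and Varadhan [14]. Complete proofs are given in the Supplemental Material (SM).

One gap remains. For $t$ smaller than $L$, we prove Gaussianity in time average and not at each individual time. Our estimates do not exclude that energy collects in ever rarer regions of ever larger amplitude. The SM shows that this is the only obstruction: if $u_0(t)^2$ is uniformly integrable, then $H(t)\to0$ uniformly in $L$. We have not proved that hypothesis. Convergence in total variation also does not by itself control the kurtosis, and we do not expect our rates to be optimal for flat data.

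In summary, the Gaussian statistics observed in Ref. [2] hold for the lattice equation simulated there, at every nonzero coupling. They hold at all times $t\gg L$ with a polynomial error, and in time average for arbitrarily large systems. They require neither integrability nor order preservation.

---

## Supplemental material

The map $h\to-h$ reverses the sign of $g$, so we assume $g>0$. We normalize $h_0(0)=0$. Constants $C,c>0$ depend only on $g$ and $e_0$.

### A. Entropy, Fisher information and growth velocity

Write $\partial_j=\partial/\partial h_j$, $d_j=u_j-u_{j+1}$ and $|u|^2=\sum_ju_j^2$. Then

$$w_j=\frac{u_j^2+u_{j+1}^2}2-\frac{d_j^2}6,\qquad \partial_j\frac{|u|^2}2=d_j,\qquad\partial_jd_j=2,\qquad\sum_jd_jw_j=\sum_j\partial_jw_j=0. \tag{S1}$$

The generator of Eq. (2) is

$$\mathcal L=\sum_j\Big(\tfrac12\partial_j^2-\tfrac12d_j\partial_j+gw_j\partial_j\Big).$$

By (S1), $\mathcal L|u|^2=2L-\sum_jd_j^2$. Hence the solution does not explode, all its moments are finite, and

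$$\mathbb E|u(t)|^2\le(e_0+2t)L. \tag{S2}$$

Equation (S1) also shows that $e^{-|u|^2/2}\mathrm dh$ and $\mu_L$ are invariant.

Let $\tilde f$ be the density of $h(t)$ with respect to $e^{-|u|^2/2}\mathrm dh$, and let $f$ be the density of $u(t)$ with respect to $\mu_L$. Define

$$\tilde r_j=\partial_j\log\tilde f,\qquad\tilde H=\frac1L\mathbb E\log\tilde f,\qquad\tilde I=\frac1L\sum_j\mathbb E\tilde r_j^2,$$

and define $r_j$, $H$, $I$ from $f$ in the same way. Suppose $\tilde I<\infty$. For smooth $\Psi(h)$ which, with its gradient, grows at most polynomially, integration by parts gives

$$\mathbb E[\Psi d_j]=\mathbb E[\partial_j\Psi+\Psi\tilde r_j]. \tag{S3}$$

If $\Psi$ depends only on $u$, the same holds with $r_j$. Thus $r_j=\mathbb E[\tilde r_j\mid u]$ and $I\le\tilde I$.

The mean of $w_j$ under $\mu_L$ is $\frac23-\frac1L$. We set

$$V=\frac1L\sum_j\mathbb Ew_j-\frac23+\frac1L .$$

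**Lemma 1.** *For every $b\ge1$ we have $2H\le V+2b^2I+C/b$.*

*Proof.* Let $x_q$ be the coordinates of $u$ in a real orthonormal eigenbasis of the discrete Laplacian on the hyperplane. The eigenvalues of minus the Laplacian are $\Lambda_q=4\sin^2(\pi q/L)$, $1\le q<L$. With $\sigma_q=\partial_{x_q}\log f$,

$$LI=\sum_q\Lambda_q\mathbb E\sigma_q^2,\qquad LV=\sum_q\Big(1-\frac{\Lambda_q}6\Big)(\mathbb Ex_q^2-1),\qquad\mathbb E[x_q\sigma_q]=\mathbb Ex_q^2-1 .$$

Let $\gamma$ be the centered product Gaussian with variances $s_q=b^2\Lambda_q/(1+b^2\Lambda_q)$. By the Gaussian logarithmic Sobolev inequality [15], the entropy of $u$ relative to $\gamma$ is at most

$$\tfrac12\sum_qs_q\,\mathbb E\big(\sigma_q+(s_q^{-1}-1)x_q\big)^2 .$$

Add $\mathbb E\log(\mathrm d\gamma/\mathrm d\mu_L)$, expand the square, and drop the negative terms $s_q-1$. This gives

$$2LH\le\sum_q\Big[s_q\mathbb E\sigma_q^2+(1-s_q)(\mathbb Ex_q^2-1)-\log s_q\Big].$$

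The first terms sum to at most $b^2LI$.

Since $\Lambda_q\le4$ and $b\ge1$, we have $0\le s_q-\Lambda_q/6\le s_q$. So the second terms exceed $LV$ by at most $\sum_qs_q(1-\mathbb Ex_q^2)_+$. If $\mathbb Ex_q^2<1$, then $1-\mathbb Ex_q^2=-\mathbb E[x_q\sigma_q]\le(\mathbb E\sigma_q^2)^{1/2}$. Therefore

$$s_q(1-\mathbb Ex_q^2)_+\le b^2\Lambda_q\mathbb E\sigma_q^2+\frac1{1+b^2\Lambda_q}.$$

Finally, $(1+b^2\Lambda_q)^{-1}\le-\log s_q$, and comparison with $\int_0^\infty\log(1+(by)^{-2})\,\mathrm dy$ gives $-\sum_q\log s_q\le CL/b$. ∎

**Lemma 2.** *For $1\le s\le t$,*

$$H(t)+\frac12\int_s^tI\le H(s), \tag{S4}$$

*and the same holds for $\tilde H$ and $\tilde I$. Moreover,*

$$H(2)\le C,\qquad\sup_{t\ge0}\mathbb E|u(t)|^2\le CL,\qquad\int_1^{L^2}\tilde I\,\mathrm dt\le C. \tag{S5}$$

*Proof.* Replace $w_j$ by $\chi(|u|^2/N)w_j$, where $\chi$ is a smooth cutoff. The last two identities in (S1) survive, and so do (S2) and the invariant measures. The drift is now linear plus a bounded smooth term. The classical identities $\mathrm dH/\mathrm dt=-I/2$ and $\mathrm d\tilde H/\mathrm dt=-\tilde I/2$ therefore hold for this process.

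Let $p$ be the Lebesgue density of $h(t)$. Stam's inequality [16] states that

$$\frac1L\int p\log p\le\frac12\log\frac{\mathbb E|\nabla\log p|^2}{2\pi eL}.$$

Since $\partial_j\log p=\tilde r_j-d_j$, Eq. (S2) gives $\tilde H\le C+\frac12\log(1+\tilde I)$ for $t\le1$. Thus $\mathrm d\tilde H/\mathrm dt\le\frac12-ce^{2\tilde H}$ on $(0,1]$. This forces $\tilde H(1)\le C$, uniformly in $N$.

As $N\to\infty$, the cutoff process agrees with the true one with probability tending to one, and its moments stay bounded. Entropy and Fisher information are lower semicontinuous under such limits, so $\tilde H(1)\le C$ for the true process. Starting both processes at time $s$ from the true law, and using Fatou's lemma, we obtain (S4) and its analogue for $\tilde H$.

For a lower bound, note that $h\mapsto(h_0,u_1,\dots,u_{L-1})$ has unit Jacobian. Subadditivity of differential entropy gives

$$\tilde H(t)\ge-C-\tfrac12\log\big(1+\mathbb E|u(t)|^2/L\big)-\tfrac1L\log\big(1+\mathbb E|h_0(t)|\big). \tag{S6}$$

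By Eqs. (2) and (S2), $\mathbb E|h_0(2)|\le CL$. Hence $\tilde H(2)\ge-C$, and $I(s)\le\tilde I(s)\le C$ for some $s\in[1,2]$. Lemma 1 with $b=1$ gives $H(s)\le C$, so $H(t)\le C$ for all $t\ge2$.

The entropy inequality gives

$$\tfrac14\mathbb E|u|^2\le LH+\log\int e^{|u|^2/4}\mathrm d\mu_L\le CL\qquad(t\ge2),$$

and (S2) covers $t\le2$. It follows that $\mathbb E|h_0(t)|\le CLt$ for $t\ge1$. Then (S6) gives $\tilde H(L^2)\ge-C$, which proves the last bound in (S5). ∎

### B. Growth of the soft maximum

We prove a localized version of Eq. (7). The window $W$ is one of the following:

- the whole ring, with $\psi_j=0$;
- an interval $\{-R,\dots,R\}$ with $2R+3\le L$, and $\psi_j=\kappa|j|$.

Define

$$\Phi=\frac1a\log\sum_{j\in W}e^{a(h_j-\psi_j)},\qquad\pi_j=\partial_j\Phi .$$

Thus $\pi$ is a probability vector supported on $W$. Let $F$ be a smooth function whose derivative $G=F'$ satisfies $0<G\le1$ and $|G'|\le aG/2$. Put

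$$\omega_j=G(\Phi)\pi_j,\qquad\mathcal I=\sum_{j\in W}\mathbb E\tilde r_j^2,\qquad\beta=\mathbb E\big[\omega_R(1+u_{R+1}^2)+\omega_{-R}(1+u_{-R}^2)\big].$$

For the whole ring we set $\beta=0$.

**Lemma 3.** *There is an absolute constant $a_0\in(0,1)$ such that, for $0<a\le a_0$ and $0\le\kappa\le a_0$,*

$$\mathbb E\Big[\mathcal LF(\Phi)-\frac{2g}3G(\Phi)\Big]\le C\big(a^2+\kappa+\mathcal E\big),\qquad\mathcal E=\frac{\mathcal I+\beta}{a^2}. \tag{S7}$$

*If $G\equiv1$, one may replace $\tilde r_j$ by $r_j$ in $\mathcal I$.*

*Proof.* Write $\langle Y\rangle=\mathbb E\sum_j\omega_jY_j$, and put $A=\langle1\rangle=\mathbb EG(\Phi)$ and $P=\langle\pi\rangle$. Both lie in $[0,1]$. Differentiation gives

$$\partial_j\omega_j=\omega_j(a-a'\pi_j),\qquad a'=a-\frac{G'(\Phi)}{G(\Phi)}\in\Big[\frac a2,\frac{3a}2\Big],$$

so $|\partial_j\omega_j|\le a\omega_j$. Since $\omega_j\le\pi_j\le1$, the Cauchy-Schwarz inequality gives

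$$|\langle Y\tilde r\rangle|\le\langle\pi Y^2\rangle^{1/2}\,\mathcal I^{1/2}\le\langle Y^2\rangle^{1/2}\,\mathcal I^{1/2}.$$

We also use $\mathcal I^{1/2}\le a^2+\mathcal E$ repeatedly.

Let $\bar\omega_j=(\omega_j+\omega_{j-1})/2$, and define

$$U=\mathbb E\sum_j\bar\omega_ju_j^2,\qquad Q=\langle d^2\rangle .$$

Because $\partial_jF(\Phi)=\omega_j$, Eqs. (S1) and (S3) yield

$$\mathbb E\,\mathcal LF(\Phi)=-\tfrac12\langle\tilde r\rangle+g\Big(U-\frac Q6\Big). \tag{S8}$$

It remains to bound $Q$ from below and $U$ from above.

*Step 1: the curvature term.* Equation (S3) with $\Psi=\omega_j$ gives $\langle d\rangle=aA-\langle a'\pi\rangle+\langle\tilde r\rangle$. Hence

$$|\langle d\rangle|\le a+\mathcal I^{1/2},\qquad\frac{\langle d\rangle}a\le A-\frac P2+\frac{(P\mathcal I)^{1/2}}a\le A-\frac P4+\mathcal E. \tag{S9}$$

With $\Psi=\omega_jd_j$ it gives $Q=2A+a\langle d\rangle-\langle a'\pi d\rangle+\langle d\tilde r\rangle$. Therefore

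$$|Q-2A|\le a^2+a\,\mathcal I^{1/2}+\tfrac32a\,(PQ)^{1/2}+(Q\mathcal I)^{1/2}.$$

This first shows that $Q\le C(1+\mathcal I)$. Substituting back, and using $\frac32a(PQ)^{1/2}\le P+a^2Q$, we obtain

$$Q\ge2A-P-C(a^2+\mathcal E). \tag{S10}$$

*Step 2: summation by parts.* If $j-1$ and $j$ both belong to $W$, then

$$\omega_j-\omega_{j-1}=2\bar\omega_j\tanh\frac{a(u_j-\psi_j+\psi_{j-1})}2 .$$

This differs from $2\bar\omega_j\tanh(au_j/2)$ by at most $a\kappa\bar\omega_j$. On the two boundary bonds, $j=-R$ and $j=R+1$, the difference is at most $4\bar\omega_j$. Summing by parts against a function $\varphi$, we get

$$2\,\mathbb E\sum_j\bar\omega_j\tanh\Big(\frac{au_j}2\Big)\varphi(u_j)\le\big\langle\varphi(u_j)-\varphi(u_{j+1})\big\rangle+a\kappa\,\mathbb E\sum_j\bar\omega_j|\varphi(u_j)|+4\,\mathbb E\sum_{\rm boundary}\bar\omega_j|\varphi(u_j)|. \tag{S11}$$

Put

$$\rho(y)=\frac{y^4}{1+a^2y^2},\qquad X=\mathbb E\sum_j\bar\omega_j\rho(u_j).$$

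Take $\varphi(y)=y$ in (S11) and divide by $a$. Since $y^2-\frac2ay\tanh\frac{ay}2\le Ca^2\rho(y)$, Eq. (S9) gives

$$U\le A-\frac P4+C\big(a^2X+\kappa(1+U)+\mathcal E\big). \tag{S12}$$

*Step 3: the truncated fourth moment.* Now take $\varphi(y)=y^3(1+a^2y^2)^{-1/2}$. Uniformly in $a\le1$,

$$2\tanh\Big(\frac{ay}2\Big)\varphi\ge ca\rho,\qquad|\varphi|\le C(1+\rho),\qquad|\varphi|\le\frac{y^2}a,$$

$$|\varphi'|\le3\rho^{1/2},\qquad|\varphi'''|\le C,\qquad|\varphi''''|\le Ca .$$

Write $\varphi(u_j)-\varphi(u_{j+1})=m_jd_j$, where $m_j=\int_0^1\varphi'(u_{j+1}+sd_j)\,\mathrm ds$. Then

$$\partial_jm_j=\int_0^1(2s-1)\,\varphi''(u_{j+1}+sd_j)\,\mathrm ds=m_j'd_j,\qquad m'_j=\int_0^1s(1-s)\,\varphi'''(u_{j+1}+sd_j)\,\mathrm ds .$$

The function $\rho$ increases with $|y|$, so

$$|m_j|\le3(u_j^2+u_{j+1}^2),\qquad m_j^2\le9\big(\rho(u_j)+\rho(u_{j+1})\big),\qquad|m'_j|\le C,\qquad|\partial_jm'_j|\le Ca .$$

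Apply (S3) with $\Psi=\omega_jm_j$, and then with $\Psi=\omega_jm_j'$:

$$\langle md\rangle=\mathbb E\sum_j(\partial_j\omega_j)(m_j+m_j')+\langle\partial_jm'_j\rangle+\langle(m+m')\tilde r\rangle\le C\big(a+aU+\mathcal I^{1/2}+(X\mathcal I)^{1/2}\big).$$

Inserting this in (S11) and dividing by $a$ gives

$$X\le C\big(1+U+\mathcal E+(X\mathcal E)^{1/2}+\kappa X\big).$$

For small $a_0$ it follows that $X\le C(1+U+\mathcal E)$.

*Step 4: conclusion.* Substitute this bound in (S12). For small $a_0$ we first obtain $U\le C(1+\mathcal E)$, and then

$$U\le A-\frac P4+C(a^2+\kappa+\mathcal E).$$

Together with (S10), this gives

$$U-\frac Q6\le\frac23A-\frac P{12}+C(a^2+\kappa+\mathcal E).$$

Since $|\langle\tilde r\rangle|\le a^2+\mathcal E$, Eq. (S8) proves (S7). If $G\equiv1$, every $\Psi$ used above depends only on $u$, which proves the last assertion. ∎

### C. Relaxation on the ring: proof of Theorem 1

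#### 1. Decay of the entropy

Take $W$ to be the whole ring, $F(x)=x$ and $\kappa=0$. Lemma 3 is then Eq. (7). The mean height $\bar h=L^{-1}\sum_jh_j$ satisfies

$$\frac{\mathrm d}{\mathrm dt}\mathbb E\bar h=g\Big(\frac23-\frac1L+V\Big),\qquad0\le\Phi-\bar h\le\sum_j|u_j|+\frac{\log L}a .$$

Let $T\ge32$. Integrate over $[T/2,T]$, and use $\int_{T/2}^TI\le2H(T/2)$ and $\mathbb E\sum_j|u_j|\le CL$. This gives

$$\int_{T/2}^TV\,\mathrm dt\le C_1\Big(\frac TL+L+\frac{\log L}a+Ta^2+\frac L{a^2}H(T/2)\Big).$$

Integrating Lemma 1 over the same interval, and using the monotonicity of $H$, we also have

$$TH(T)\le\int_{T/2}^TV\,\mathrm dt+4b^2H(T/2)+\frac{CT}b .$$

Choose $b^2=T/32$ and $a^2=KL/T$, where $K=\max(8C_1,8)$. This choice is admissible when $T\ge KL/a_0^2$. If also $T\le L^2$, then $T/L$, $T/b$ and $(\log L)/a$ are all at most $CL$. Hence

$$H(T)\le\tfrac14H(T/2)+C_2\frac LT,\qquad\frac{KL}{a_0^2}\le T\le L^2. \tag{S13}$$

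For $2\le T\le KL/a_0^2$, Eq. (3) follows from $H\le C$. Suppose it holds at $T/2$ with a constant $C\ge2C_2$. Then (S13) gives it at $T$ with the same constant. By induction, Eq. (3) holds up to $T=L^2$.

For later times, the logarithmic Sobolev inequality for $\mu_L$ gives $I\ge2\Lambda_1H\ge32H/L^2$. By (S4),

$$H(T)\le H(L^2)\,e^{-16(T/L^2-1)}\le CL/T .$$

This proves Eq. (3).

#### 2. Local statistics

For flat data the law is translation invariant. Let $m=\lfloor L/2\rfloor$. Under $\mu_L$, the vector $(u_1,\dots,u_m)$ has density at most $(1-m/L)^{-1/2}\le\sqrt2$ with respect to the standard Gaussian on $\mathbb R^m$. At time $t$, its entropy relative to that Gaussian is therefore at most $LH(t)+1$.

Let $k\le m$, and consider $\lfloor m/k\rfloor$ disjoint blocks of length $k$ within these $m$ sites. Entropy relative to a product measure is superadditive, so each block has relative entropy at most $Ck(H+1/L)$. Pinsker's inequality gives Eq. (4). For $k>m$, Eq. (4) is trivial. ∎

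### D. Arbitrary system size: proof of Theorem 2

Here $h(0)=0$. Put $\hat h_j(t)=h_j(t)-2gt/3$. By translation invariance and (S5),

$$\mathbb Eu_j^2\le C,\qquad\mathbb E\tilde r_j^2=\tilde I,\qquad\mathbb E|\hat h_j(t)|\le Ct\quad(t\ge1).$$

Fix $0<\eta\le a_0^2$ and a time $T$ with $\eta^{-10}\le T\le L^2$. Define

$$\Gamma=\eta+\eta^{-4}\int_{\eta^9T}^T\tilde I\,\mathrm dt,\qquad G(x)=\frac1{\cosh(x/T)},\qquad F(x)=\int_0^xG .$$

#### 1. Upper bound on the height

We claim that

$$\mathbb EF\big(\hat h_0(T)\big)\le CT\,\Gamma. \tag{S14}$$

Take $a=\eta^{1/2}$, $\kappa=\eta$ and $R_0=\lceil T\eta^{-3}\rceil$. We may assume $a_0\le1/2$, so that $|G'|\le G/T\le aG/2$. If $L<4R_0+3$, let $W$ be the whole ring. Otherwise let $W=\{-R,\dots,R\}$, with $R\in[R_0,2R_0]$ chosen below. In both cases $|W|\le CT\eta^{-3}$.

Put $\hat\Phi=\Phi-2gt/3$ and $t_0=\eta^9T\ge1$. Lemma 3, applied to translates of $F$, gives

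$$\mathbb EF(\hat\Phi(T))\le\mathbb EF(\hat\Phi(t_0))+CT\,\Gamma+\frac C\eta\int_{t_0}^T\beta\,\mathrm dt. \tag{S15}$$

*The boundary term.* Let $y=\hat h_R-\kappa R\le\hat\Phi$. Since $|G'|\le aG$,

$$\omega_R=G(\hat\Phi)\,e^{-a(\hat\Phi-y)}\le G(y).$$

By translation invariance, the contribution of this endpoint to $\beta$ is at most $\mathbb E[G(\hat h_0-\kappa R)(1+u_1^2)]$. The other endpoint is treated in the same way.

For every $x$ we have $\sum_{R\in\mathbb Z}G(x-\kappa R)\le CT/\kappa$. The average of $\beta$ over $R\in[R_0,2R_0]$ is therefore at most $CT/(\kappa R_0)\le C\eta^2$, at every time. Hence some $R$ makes the last term of (S15) at most $C\eta T$.

*The initial term.* Divide $W$ into at most $1+|W|/\ell$ intervals of at most $\ell=\lceil\eta^5T\rceil$ sites, and choose one site in each. The oscillation of $h$ on each interval is at most $(\ell\sum_{j\in W}u_j^2)^{1/2}$. Thus

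$$\mathbb E\max_{j\in W}|\hat h_j(t_0)|\le C\Big(1+\frac{|W|}\ell\Big)t_0+C(\ell|W|)^{1/2}\le C\eta T .$$

Also $a^{-1}\log|W|\le C\eta T$, because $\eta\ge T^{-1/10}$. Since $F(x)\le x_+$, the first term on the right of (S15) is at most $C\eta T$.

Finally, $\hat\Phi\ge\hat h_0$ and $F$ is increasing. This proves (S14).

#### 2. Lower bound on the height

Let $n=\lceil T^{1/4}\rceil<L$. On the block $1,\dots,n$, write $u_j=\theta+v_j$, where $\theta$ is the block average. Let $f_n$ be the density of the block with respect to the standard Gaussian on $\mathbb R^n$. For $1\le j<n$, integration by parts gives

$$\partial_j\log f_n=\mathbb E[r_j\mid u_1,\dots,u_n].$$

The Laplacian of a path with $n$ sites has spectral gap at least $4/n^2$. Apply the logarithmic Sobolev inequality for $\mu_n$ conditionally on $\theta$. It shows that the expected conditional entropy of $v$ relative to $\mu_n$ is at most $n^3I/8$. By Pinsker's inequality,

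$$\big\|\mathrm{Law}(\theta,v)-\mathrm{Law}(\theta)\otimes\mu_n\big\|_{TV}\le\tau(t):=n^{3/2}I(t)^{1/2}. \tag{S16}$$

Since $\int_2^\infty I\le C$, we have $\int_2^T\tau\,\mathrm dt\le Cn^{3/2}T^{1/2}\le CT^{7/8}$.

Let $\bar w(v)$ be the average of $w_j(v)$ over $1\le j<n$. The average of $\hat h_1,\dots,\hat h_{n-1}$ has drift

$$g\theta^2+g\Big(\bar w(v)-\frac23\Big)+\frac{u_n-u_1-2g\theta(v_1+v_n)}{2(n-1)} .$$

The last term has $L^1$ norm at most $C/n$. Under $\mu_n$, the variable $\bar w$ has mean $\frac23-\frac1n$ and variance at most $C/n$. Moreover $\bar w\ge0$, so $(\frac23-\bar w)_+$ is bounded. Equation (S16) therefore gives

$$\mathbb E\Big(\frac23-\bar w(v)\Big)_+\le Cn^{-1/2}+\tau(t).$$

The averaged height differs from $\hat h_0$ by at most $Cn$ in $L^1$, and its Brownian part contributes at most $T^{1/2}$. Integrating the drift, we find

$$\hat h_0(T)\ge g\int_0^T\theta^2\,\mathrm dt-Z,\qquad Z\ge0,\qquad\mathbb EZ\le CT^{7/8}\le C\eta T. \tag{S17}$$

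#### 3. Counting the exceptional scales

The function $F$ is increasing and 1-Lipschitz, and $F(x)\ge c\min(x,T)$ for $x\ge0$. Combining (S14) and (S17), we obtain

$$\frac1T\int_0^T\mathbb E\min(1,\theta^2)\,\mathrm dt\le\mathbb E\min\Big(1,\frac1T\int_0^T\theta^2\,\mathrm dt\Big)\le C\,\Gamma .$$

Under $\mathrm{Law}(\theta)\otimes\mu_n$, given $\theta$, the vector $(u_1,\dots,u_k)$ is Gaussian. Its means are $\theta$ and its covariances are $\delta_{ij}-1/n$. Hence (S16) implies

$$\delta_k(t)\le\tau(t)+C\sqrt{k/n}+\sqrt k\,\mathbb E\min(1,|\theta|),$$

the bound being trivial if $k>n/2$. Averaging in time, and using $T^{-1/8}\le\eta$, we conclude that

$$\Delta_k(T)^2\le C_3\,k\,\Gamma. \tag{S18}$$

Call a dyadic time $T\le L^2$ *exceptional* if $T<\eta^{-10}$ or $\int_{\eta^9T}^T\tilde I>\eta^5$. Each time $t$ belongs to at most $C\log(1/\eta)$ of the intervals $[\eta^9T,T]$. By (S5), there are at most $C\eta^{-5}\log(1/\eta)\le C\eta^{-6}$ exceptional times.

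All other dyadic times $T\le L^2$ have $\Gamma\le2\eta$. Taking $\eta=c\varepsilon^2$ in (S18) gives Eq. (5) for them. For $T>L^2$, averaging the square root of Eq. (4) gives $\Delta_k(T)\le C\sqrt{k/L}$, so Eq. (5) holds there as well.

#### 4. The infinite lattice

Equations (2) and (S5) give

$$\mathbb Eu_j(t)^2\le C,\qquad\mathbb E|u_j(t)-u_j(s)|\le C\big(|t-s|+|t-s|^{1/2}\big),$$

uniformly in $L$. By the Arzelà-Ascoli theorem, every sequence $L\to\infty$ has a subsequence along which the laws of all blocks converge weakly at all times.

Total variation is lower semicontinuous. By Fatou's lemma, the value of $\Delta_k(T)$ for the limit is at most the lower limit of the finite-size values. Consider any finite set of dyadic times at which the limit has $\Delta_k(T)>\varepsilon\sqrt k$. All of them violate Eq. (5) for large $L$ in the subsequence, so the set has at most $C\varepsilon^{-12}$ elements.

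Thus $\Delta_k(2^m)\to0$. Since $\Delta_k(T)\le2\Delta_k(2^m)$ for $2^{m-1}\le T\le2^m$, Theorem 2 follows. ∎

### E. Further considerations

#### 1. Optimality of the time scale

Take $u_j(0)=\phi_j=\sqrt2\cos(2\pi j/L)$, and let $x=L^{-1}\sum_j\phi_ju_j$, so that $x(0)=1$. Summation by parts and (S5) give $|\mathrm d\mathbb Ex/\mathrm dt|\le C/L$.

Under $\mu_L$, the variable $\sqrt L\,x$ is a standard Gaussian. Hence $H\ge(\mathbb Ex)^2/2$, and so $H(t)\ge1/8$ for $t\le cL$. For $g=0$ one has $\mathbb Ex=e^{-\Lambda_1t/2}$, and the same lower bound persists for $t\le cL^2$.

#### 2. Convergence at all times under a moment hypothesis

Suppose that, for flat data, $u_0(t)^2$ is uniformly integrable over all $t$ and $L$. A uniform bound on the fourth moment would suffice. We show that $\sup_LH(t)\to0$ as $t\to\infty$.

We have $0\le w_0\le(u_0^2+u_1^2)/2$. Given $\zeta>0$, the hypothesis therefore provides $M$ such that

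$$V(t)\le\zeta+M\delta_2(t)+1/L\qquad\text{for all }t\text{ and }L.$$

Integrate Lemma 1 over $[T/2,T]$ with $b=T^{1/4}$. For $T\ge4$ this gives

$$H(T)\le\zeta+M\Delta_2(T)+1/L+CT^{-1/4}.$$

By Theorem 2, there are $L_0$ and $T_0$, depending on $\zeta$ and $M$, with the following property. For each $L\ge L_0$, some $T\le T_0$ makes the right side at most $4\zeta$. Since $H$ is nonincreasing, $H(t)\le4\zeta$ for all $t\ge T_0$ and $L\ge L_0$. The finitely many sizes $L<L_0$ are covered by Theorem 1.
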